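# Holomorphic and tropical discs on K3 surfaces: a proof by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y.-S. Lin's theorem that the open Gromov–Witten invariants of an elliptic K3 surface with nodal fibres are weighted counts of tropical discs. The uncorrected virtual counts of discs without marked points form a flat connection on the base. Integrating the flatness equation produces the tropical discs with their weights. No $A_\infty$ algebra and no genericity of the surface is used.

## 1. Introduction

Let $\pi:X\to B$ be an elliptic K3 surface whose singular fibres are all of type $I_1$, with a holomorphic 2-form $\Omega$ and a Ricci-flat metric. Let $\Delta$ be the set of critical values, $B_0=B\setminus\Delta$, and $L_u=\pi^{-1}(u)$. For $u\in B_0$ and $\gamma\in H_2(X,L_u)$ with $\partial\gamma\ne0$, Lin defined a virtual count $\tilde\Omega(\gamma;u)$ of holomorphic discs and a weighted count $\tilde\Omega^{trop}(\gamma;u)$ of tropical discs. Both are recalled in §2.

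**Theorem** (Lin [L2, Theorem 1.1]). *If $u$ is not on the wall of marginal stability $W_\gamma$, both counts are well defined and*
$$\tilde\Omega(\gamma;u)=\tilde\Omega^{trop}(\gamma;u).$$

**Previous work.** Lin's proof is the only one I know. It extracts an auxiliary invariant $\tilde\Omega'$ from maps between Maurer–Cartan spaces of canonical models of $A_\infty$ algebras. It identifies $\tilde\Omega'$ with $\tilde\Omega$ using a moduli space of marked K3 surfaces. It proves the Kontsevich–Soibelman formula separately for $\tilde\Omega'$ and $\tilde\Omega^{trop}$, compares them for generic $X$, and finally deforms $X$. Later work on other surfaces, such as [BCHL], also goes through family Floer theory. Iacovino [I] derives wall-crossing for invariants defined by multi-disc homology and linking numbers, without a tropical correspondence.

**What is new.** The proof below rests on two observations.

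1. The moduli spaces defining $\tilde\Omega$ push forward to 1-forms satisfying $dA+\frac12[A,A]=0$ exactly (Proposition 1). This replaces all the homological algebra, the invariant $\tilde\Omega'$, and its comparison with $\tilde\Omega$.
2. Flatness gives $\tilde\Omega$ the recursion that defines the tropical count (Proposition 3). So we need neither a tropical wall-crossing theorem nor a deformation argument for non-generic $X$. Discs through singular points reduce to the identity $(1+z)^m=z^m(1+z^{-1})^m$.

The proof also shows that on a wall the tropical count is a one-sided limit of $\tilde\Omega$.

Besides Gromov compactness and monotonicity, we quote Facts A, B and C below. All three predate [L2] and are inputs to it as well. From [L2] we take only definitions.

**Credit for ideas.** Intersection numbers of boundary loops appear as structure constants in [I], and Auroux [A] conjectures a related master equation in general SYZ fibrations. Smoothing walls into differential forms is an idea of Fukaya developed in [CLM]. Tracing classes backward is the attractor flow of [KS2, L1]. Lemma 4 refines an observation in [L1, §3]. The identity at singular points goes back to [KS1].

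## 2. The two counts

### 2.1. The base

Unless stated otherwise, classes have nonzero boundary. Put $\langle\alpha,\beta\rangle=\partial\alpha\cdot\partial\beta$. Call $\alpha,\beta$ *parallel* if this vanishes and *transverse* otherwise.

Let $J_\vartheta$ be the hyperkähler rotation with Kähler form $\operatorname{Re}(e^{-i\vartheta}\Omega)$. This differs from Lin's convention by a constant shift of the phase $\vartheta$. Write
$$Z_\gamma=\int_\gamma\Omega,\qquad e^{-i\vartheta}Z_\gamma=x_\gamma+iy_\gamma .$$
The function $Z_\gamma$ is holomorphic, and its derivative is the period of $\partial\gamma$. The $y_\gamma$ define an integral affine structure on $B_0$. Its area form $\nu$ and integral vectors $v_\gamma$ are given by
$$dy_\alpha\wedge dy_\beta=\langle\alpha,\beta\rangle\,\nu,\qquad dy_\beta(v_\gamma)=\langle\gamma,\beta\rangle .$$
Thus $\iota_{v_\gamma}\nu=-dy_\gamma$, and $dx_\gamma(v_\gamma)>0$ by Riemann's inequality.

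A *state* is a pair $(\gamma,u)$ with $u\in B_0$ and $y_\gamma(u)=0<x_\gamma(u)$. Its *energy* is $x_\gamma(u)$. A $J_\vartheta$-holomorphic disc determines a state whose energy is its area. A *segment* of class $\gamma$ is a trajectory of $v_\gamma$ consisting of states, with $\gamma$ transported along it. Its endpoints may lie in $\Delta$ or have energy zero.

Near $s\in\Delta$, let $e$ be the Lefschetz thimble, with a fixed choice of sign. Then $q=x_e+iy_e$ is a holomorphic coordinate, and the Picard–Lefschetz formula gives
$$x_\beta+iy_\beta=\frac{\langle e,\beta\rangle}{2\pi i}\,q\log q+\text{holomorphic}.$$
Let $\ell=\{y_e=0\}$ and $\ell_\pm=\{\pm q>0\}$. We identify classes near $s$ by transport avoiding $\ell_-$. The formula has two consequences.

**(G1)** The functions $x_\beta,y_\beta$ extend continuously to $s$. If $\langle e,f\rangle=1$, then $(y_f-y_f(s),y_e)$ is a topological chart at $s$, affine off $\ell_-$. A segment of class $\beta$ that crosses $\ell_-$ continues with class $\beta+|\langle\beta,e\rangle|\,e$.

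**(G2)** In a smooth conformal metric on $B$, all $|dZ_\beta|$ have a common positive lower bound. Moreover $|dZ_{\beta+je}|\to\infty$ uniformly near $s$ as $|j|\to\infty$.

By (G2), the length of a segment is at most a constant times its gain in energy. Hence a state traced backward ends on $\Delta$ or at energy zero. A state near $s$ is *radial* if $y_\gamma(s)=0$, that is, if its line in the chart passes through $s$.

### 2.2. Holomorphic discs

Let $P$ be an interval or a square, mapped smoothly into a small neighbourhood of $(p,\vartheta)\in B_0\times S^1$. Identify nearby fibres with $L=L_p$ by diffeomorphisms of $X$ close to the identity. This gives a $P$-family of complex structures tamed by one symplectic form. Give $L$ its complex orientation and its translation-invariant spin structure.

For any $\beta\neq0$, allowing $\partial\beta=0$, let $\mathcal M_i(\beta)\to P$ be the space of stable discs in this family with $i$ boundary marked points. Its virtual dimension is $\dim P-1+i$.

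**Fact A** (Fukaya [F, §§3, 5], with intervals in §11 and squares in §14; orientations as in [FOOO, Ch. 8]). *Below any energy bound, these spaces have oriented Kuranishi structures and arbitrarily small perturbations, by continuous families of multisections, with the following properties.*

1. *The data on $\mathcal M_1(\beta)$ are pulled back from $\mathcal M_0(\beta)$.*
2. *Evaluation $\mathcal M_1(\beta)\to P\times L$ is submersive on the perturbed zero sets.*
3. *If $\partial\gamma\ne0$, the boundary of $\mathcal M_0(\gamma)$ over the interior of $P$ is*
$$\Big(\coprod_{\alpha+\beta=\gamma}\mathcal M_1(\alpha)\times_{P\times L}\mathcal M_1(\beta)\Big)\Big/\mathbb Z_2 .$$
*This respects perturbations, and orientations up to a universal sign.*
4. *Data given on two opposite sides of a square extend over the square.*

We take perturbations so small that each perturbed space lies over a prescribed neighbourhood of the image of the unperturbed one.

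Let $W'_\gamma$ be the set of $u$ at which $\gamma=\alpha+\beta$, with $\alpha,\beta$ transverse and both represented by stable discs for the same $J_\vartheta$. It is closed by Gromov compactness. We call such a point a *collision* of energy $x_\gamma(u)$. At a fixed phase, collisions of bounded energy are discrete in $B_0$: locally only finitely many classes occur, and two transverse lines meet at most once.

For $u\notin W'_\gamma$, the invariant $\tilde\Omega(\gamma;u)$ is the integral of $1$ over the perturbed $\mathcal M_0(\gamma)$ for the family $\{u\}\times S^1$. Only a short arc about $\arg Z_\gamma(u)$ contributes. The invariant is extended by continuity wherever possible, and $W_\gamma\subset W'_\gamma$ is the remaining set.

**Fact B** (Lin [L1, Theorem 4.44 of the arXiv version]). *For each integer $w\ne0$ and all $u$ close enough to $s$,*
$$\tilde\Omega(we;u)=r_w:=(-1)^{w-1}/w^2 .$$

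### 2.3. Tropical discs

In an affine plane take generic lines $\{y_{\alpha_i}=c_i\}$, $1\le i\le k$. Consider trivalent trees with one incoming unbounded edge of class $\alpha_i$ on each line, and one outgoing edge. An edge of class $\alpha$ runs in direction $v_\alpha$. At a vertex, edges $\alpha,\beta$ merge into $\alpha+\beta$ with weight $|\langle\alpha,\beta\rangle|$. Let $N(\alpha_1,\dots,\alpha_k)$ be the number of such trees, each counted with the product of its weights. In particular $N(\alpha)=1$.

**Fact C** ([GPS, Proposition 2.7]). *This number does not depend on the generic $c_i$.*

For non-generic lines, allow vertices with any number of inputs, weighted by $N$ of those inputs. **A small generic displacement of the incoming lines does not change such a count.** Indeed, the displaced trees are exactly those obtained by resolving every vertex. So the total is $N(\alpha_1,\dots,\alpha_k)$ for all $c_i$.

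A *tropical disc* is a finite rooted tree mapped to $B$, whose edges are nonconstant segments directed toward the root. The root is univalent and lies in $B_0$. The other vertices are of three kinds.

- A *leaf* at $s\in\Delta$ has no input, has output $we$ with $w\neq0$, and has weight $r_w$.
- A vertex in $B_0$ has inputs $\alpha_1,\dots,\alpha_k$, not all parallel, output $\sum\alpha_i$, and weight $N(\alpha_1,\dots,\alpha_k)$.
- A vertex at $s\in\Delta$ has inputs $\alpha_1,\dots,\alpha_k$ with $k\ge1$, an output $\gamma\in\sum\alpha_i+\mathbb Z_{\ge0}e$, and weight
$$N_s(\alpha;\gamma)=\sum_{l\ge0}\frac1{l!}\sum_{\substack{w_1,\dots,w_l\ge1\\ \sum\alpha_i+\sum w_je=\gamma}}N(\alpha_1,\dots,\alpha_k,w_1e,\dots,w_le)\prod_j r_{w_j}.$$

Each disc contributes the product of its weights divided by the order of its automorphism group. Let $t(\gamma,u)$ be the sum over discs with root state $(\gamma,u)$. Then $\tilde\Omega^{trop}(\gamma;u)=t(\gamma,u)$, computed at the phase $\arg Z_\gamma(u)$. If $Z_\gamma(u)=0$, both counts vanish.

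This is the count of [L2, §4]. There a vertex is recorded as a contracted trivalent subtree, which must be a planar tree for a standard position of the lines. A vertex at $s$ is displaced along $\ell$ and may absorb contracted leaves. Summing over these subtrees gives $N$ and $N_s$.

Two points of that definition need a fixed reading. I use the symmetry factor of [GPS], as Lin does when he sums over a vertex. At $s$, I always displace to the same side $\ell_+$ and allow any number $l\ge0$ of contracted leaves. By the theorem, the choice of side does not matter.

## 3. Disc counts form a flat connection

Let $A_\beta\in\Omega^1(P)$ be the pushforward of $1$ from the perturbed $\mathcal M_0(\beta)$. It is smooth by Fact A(1),(2).

**Proposition 1.** *After multiplying all $A_\beta$ by one universal sign,*
$$dA_\gamma+\frac12\sum_{\alpha+\beta=\gamma}\langle\alpha,\beta\rangle\,A_\alpha\wedge A_\beta=0. \tag{1}$$

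*Proof.* By Stokes' theorem and Fact A(3), it suffices to show that the pushforward of $1$ from $\mathcal M_1(\alpha)\times_{P\times L}\mathcal M_1(\beta)$ is $\langle\alpha,\beta\rangle A_\alpha\wedge A_\beta$, up to a universal sign. Here $\partial\alpha$ or $\partial\beta$ may vanish.

By definition, $A_\alpha$ is a finite weighted sum of fibre integrals of forms $\eta_\alpha$ along submersions $Y_\alpha\to P$. Each $Y_\alpha$ is the zero set of a branch of the perturbation. The form $\eta_\alpha$ is a cutoff function times the volume form of the auxiliary parameters. Discard the boundary strata, which have measure zero. By Fact A(1), the corresponding piece of $\mathcal M_1(\alpha)$ is the bundle $Y^1_\alpha\to Y_\alpha$ of boundary circles, with the form $\eta_\alpha$ pulled back.

Consider the torus bundle
$$Y^1_\alpha\times_PY^1_\beta\longrightarrow Y_\alpha\times_PY_\beta .$$
Its total space evaluates to $L\times L$. By Fact A(2), $Y^1_\alpha\times_{P\times L}Y^1_\beta$ is the transverse preimage of the diagonal. Each torus fibre represents $\partial\alpha\times\partial\beta$, so it meets the diagonal $\langle\alpha,\beta\rangle$ times algebraically. Hence
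$$Y^1_\alpha\times_{P\times L}Y^1_\beta\longrightarrow Y_\alpha\times_PY_\beta$$
is a proper map of degree $\langle\alpha,\beta\rangle$, up to a universal sign. The integrand $\eta_\alpha\wedge\eta_\beta$ is pulled back along this map, so Fubini's theorem gives the claim. ∎

Classes with zero boundary drop out of (1) and play no further role.

**Corollary 2.** *Let $(\gamma,u)$ be a state at phase $\vartheta$, with $u\notin W'_\gamma$. Then $A_\gamma$ has the same integral over all paths near $(u,\vartheta)$ from $\{y_\gamma<0\}$ to $\{y_\gamma>0\}$, for all small perturbations.*

*Proof.* Join two such paths by a square whose other sides avoid $\{y_\gamma=0\}$, and apply Fact A(4). For a transverse splitting $\gamma=\alpha+\beta$, the forms $A_\alpha,A_\beta$ have disjoint supports. So $A_\gamma$ is closed by (1), and it vanishes on the other two sides. ∎

Paths in the $\vartheta$-direction show that $\tilde\Omega$ is well defined and locally constant off $W'_\gamma$. The common integral is $\sigma\tilde\Omega(\gamma;u)$, where $\sigma=\pm1$ depends only on orientation conventions, and not on $X$. We check in §6 that $\sigma=1$. **Until then, replace $r_w$ by $\sigma r_w$ in the definition of $t$.**

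Fix a phase. For any state $(\gamma,p)$, let $n(\gamma,p)$ and $n^+(\gamma,p)$ be the values of $\sigma\tilde\Omega(\gamma;\cdot)$ on its segment just before and just after $p$. They exist because collisions are discrete. If $n(\gamma,p)\ne0$, then $L_p$ bounds a stable disc of class $\gamma$, by Gromov compactness. The theorem follows once we prove
$$\sigma=1\quad\text{and}\quad n=t\ \text{ at every state}. \tag{2}$$

## 4. Flatness gives the tropical vertex

**Proposition 3.** *At every state,*
$$n^+(\gamma,p)=\sum_{k\ge1}\frac1{k!}\sum_{\alpha_1+\dots+\alpha_k=\gamma}N(\alpha_1,\dots,\alpha_k)\prod_i n(\alpha_i,p). \tag{3}$$

*Proof.* Let $S$ be the finite set of classes of energy at most $x_\gamma(p)$ that are sums of classes of stable discs on $L_p$. Define a nilpotent Lie algebra with basis $\xi_\alpha$, $\alpha\in S$, by
$$[\xi_\alpha,\xi_\beta]=\langle\alpha,\beta\rangle\,\xi_{\alpha+\beta},$$
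dropping terms of higher energy. Over a small square $P\subset B_0$ about $p$, no other classes occur below this energy bound, by Gromov compactness. By (1), $A=\sum A_\alpha\xi_\alpha$ is a flat connection.

Each $A_\alpha$ is supported in a thin strip about the line $p+\mathbb Rv_\alpha$. On a circle about $p$, the connection is therefore supported in short disjoint arcs. On each arc only parallel classes occur, and these commute. By Corollary 2, the holonomy is a product of the factors
$$\exp\big(\pm n^+(\alpha,p)\xi_\alpha\big),\qquad \exp\big(\mp n(\alpha,p)\xi_\alpha\big),$$
in the cyclic order of the directions $v_\alpha$ and $-v_\alpha$.

In the logarithm of this product, the coefficient of $\xi_\delta$ is $\pm(n^+-n)(\delta,p)$ plus a polynomial in values of lower energy. The holonomy is trivial, so the incoming integrals determine the outgoing ones. It thus suffices to verify (3) for one flat connection on the plane that is supported in such strips and has the same incoming integrals.

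Choose $\rho\in C_c^\infty(\mathbb R)$ with integral $1$. By induction on energy, define functions on the plane by
$$b_\delta(a)=n(\delta,p)\,\rho(y_\delta(a))+\frac12\sum_{\alpha+\beta=\delta}\langle\alpha,\beta\rangle^2\int_0^\infty(b_\alpha b_\beta)(a-\tau v_\delta)\,d\tau. \tag{4}$$
Each $b_\delta$ is supported in a strip parallel to $v_\delta$, so the products that occur have compact support. Differentiating gives
$$v_\delta b_\delta=\tfrac12\sum\langle\alpha,\beta\rangle^2b_\alpha b_\beta .$$
Since $d(b_\delta\,dy_\delta)=-(v_\delta b_\delta)\nu$, the forms $b_\delta\,dy_\delta$ satisfy (1). On a large circle their incoming integrals are $n(\delta,p)$.

Substitute (4) into itself. The outgoing integral for $\gamma$ becomes a sum over ordered binary trees with leaves $\alpha_1,\dots,\alpha_k$. Each term integrates
$$2^{1-k}\prod_{\text{vertices}}\langle\alpha,\beta\rangle^2\ \prod_i n(\alpha_i,p)\rho(c_i)$$
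over all placements of the tree in the plane, where $c_i$ is the value of $y_{\alpha_i}$ on the $i$th leaf. The integration variables are $y_\gamma$ and the $k-1$ times $\tau$. At a vertex with inputs $\alpha,\beta$,
$$|d\tau\,dy_{\alpha+\beta}|=|\nu|=|dy_\alpha\,dy_\beta|\,/\,|\langle\alpha,\beta\rangle| .$$
Working from the root, change variables to $c_1,\dots,c_k$. This leaves the weight $|\langle\alpha,\beta\rangle|$ at each vertex.

Counting ordered trees with the factor $2^{1-k}$ is the same as counting leaf-labelled trees with the factor $1/k!$. For almost every $c$, the labelled trees have total weight $N(\alpha_1,\dots,\alpha_k)$. Integrating against $\prod\rho(c_i)\,dc_i$ gives (3). ∎

## 5. Induction on energy

Fix a phase. Thimbles have arbitrarily small energy, so the induction needs a gap. In the charts (G1), choose round discs $D_s\subset 2D_s$ with the $2D_s$ disjoint. Let $\mathcal L$ be the union of the diameters $\ell\cap D_s$. It contains $\Delta$.

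**Lemma 4.** *There is $\hbar>0$ with the following properties.*

*(a) A holomorphic or tropical disc of energy less than $\hbar$ has state $(we,u)$ with $u\in\mathcal L$. In the tropical case it is a single edge.*

*(b) A segment that meets $D_s$ and gains less than $\hbar$ stays in $2D_s$. If both its ends are on $\mathcal L$, it runs along $\ell$.*

*Proof.* For fibres outside the interiors of the $D_s$, Gromov compactness bounds disc areas from below. By monotonicity, a disc of small area with boundary over $D_s$ stays over $2D_s$. Since $H_2(\pi^{-1}(2D_s),L_u)=\mathbb Ze$, its class is $we$, and then $y_e(u)=0$.

The energy of a tropical disc is the sum of the gains of its edges. If it is small, the disc lies in one $D_s$ by (G2). Its leaves run outward along $\ell$, so they cannot form a vertex.

The first claim of (b) follows from (G2). The second holds because $y_e$ is strictly monotone along a segment transverse to $e$. ∎

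Suppose that, at a vertex in $B_0$, the inputs other than $\beta$ are represented by discs and have total energy less than $\hbar$. They are multiples of $e$ by (a), and not all inputs are parallel. Hence:

**(V)** The vertex lies on $\mathcal L$, and both $\beta$ and the output are transverse to $e$.

**Lemma 5.** *Fix $E$. Prolong the root edge of every tropical disc of energy less than $E$ until it reaches $\Delta$ or energy $E$. For every neighbourhood $U$ of $\Delta$, all but finitely many prolonged discs have a root edge that issues from $\Delta$ and stays in $U$.*

*Consequently, finitely many root edges meet a given compact subset of $B_0$, finitely many end on $\Delta$, and close enough to $\Delta$ all are radial.*

*Proof.* On a path from a leaf to the root, the energy grows by at least $\hbar$ across any two consecutive non-leaf vertices. Otherwise both vertices lie on $\mathcal L$ by (V), and the edge between them runs along $\ell$ by Lemma 4(b). One end of that edge is in $B_0$, which contradicts (V). So the depth of the trees is bounded, and we may induct on it.

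Assume the statement and its consequences for discs of smaller depth. Their root edges have finitely many transverse crossings in $B_0$. Finitely many of them arrive at each crossing and at each $s$, all with positive energy. So finitely many discs of the next depth have their last vertex in $B_0$.

The discs with last vertex at $s$, including single leaves, form finitely many families with root classes $\beta+je$. By (G2), the lengths of these root edges tend to zero as $|j|\to\infty$. ∎

Thus $t$ is a finite sum. Removing the last vertex of a disc shows that **$t$ satisfies (3)**. In the same way, if $x_\gamma(s)>0$, the values just before and after $s$ satisfy
$$t^{out}(\gamma)=\sum_{k\ge1}\frac1{k!}\sum_{\alpha_1,\dots,\alpha_k}N_s(\alpha;\gamma)\prod_i t^{in}(\alpha_i). \tag{5}$$

Call a state *bad* if $n\ne t$ there. If bad states exist, let $\lambda$ be the infimum of their energies.

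**Lemma 6.** *Every bad state of energy less than $\lambda+\hbar$ lies on a segment of bad states in some $2D_s$ that issues from $s$ with positive energy.*

*Proof.* Trace the state backward. We claim that $n-t$ stays constant.

If it changes at $p$, some term of (3) with $k\ge2$ differs for $n$ and $t$. One input $\beta$ of that term is bad, so it has energy at least $\lambda$. The other inputs have total energy less than $\hbar$. They are represented by discs, because one of the two products is nonzero. By (V), $p\in\mathcal L$ and $\beta$ is transverse to $e$. In particular, below energy $\lambda+\hbar$ changes occur only on $\mathcal L$.

Now trace $(\beta,p)$ backward. By Lemma 4(b), it avoids $\mathcal L$ until it has lost energy $\hbar$, so it stays bad until then. By Lemma 4(a), it cannot run out of energy first. It therefore reaches a bad state of energy less than $\lambda$, which is impossible. This proves the claim.

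The whole backward segment is thus bad, and it gains less than $\hbar$. If it started at energy zero, it would begin as a thimble $we$ by Lemma 4(a). There $n=t=\sigma r_w$ by Fact B. So it starts at some $s$ with positive energy, and it stays in $2D_s$ by Lemma 4(b). ∎

Call a phase *generic* if it is not the argument of any nonzero $Z_\beta(s)$, $s\in\Delta$. This excludes countably many phases. At a generic phase no segment issues from $\Delta$ with positive energy. By Lemma 6, **$n=t$ at every generic phase.**

## 6. The remaining phases and the sign

### 6.1. Passing a singular point

Fix any phase $\vartheta$, a point $s\in\Delta$ and a bound $E$. Assume:

**(R)** Near $s$, every state with $n\ne0$ and energy less than $E$ is radial.

Radial states at one point are parallel. So by (3), $n$ is constant along radial segments near $s$ below energy $E$. Denote its values by $n^{in}$ and $n^{out}$. Only finitely many $n^{in}(\alpha)$ with $x_\alpha(s)<E$ are nonzero. Indeed, by Lemma 4(a) their segments extend backward to a fixed circle about $s$, where Gromov compactness applies.

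Let $y_\gamma(s)=0<x_\gamma(s)<E$. Choose a small round circle $C$ about $s$ that contains no collision of energy less than $E$ and meets the outgoing segment of $\gamma$ below energy $E$. Move to a nearby generic phase $\vartheta'$, keeping $C$ round in the chart. By Gromov compactness and Corollary 2, the states on $C$ with $n\neq0$, up to the energy of the outgoing state, move only slightly and keep their values.

At $\vartheta'$ we know that $n=t$. Adjust the radius so that $C$ avoids the finitely many vertices involved. Cut each tropical disc where, going backward from the root, it reaches $C$ again. This gives
$$n^{out}(\gamma)=\sum_{k\ge1}\frac1{k!}\sum_{\alpha_1,\dots,\alpha_k}M(\alpha;\gamma)\prod_i n^{in}(\alpha_i). \tag{6}$$
Here $M(\alpha;\gamma)$ counts trees inside $C$ at phase $\vartheta'$, with $k$ labelled incoming ends, any number of leaves at $s$, and output $\gamma$.

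The numbers $y_{\alpha_i}(s)$ at phase $\vartheta'$ are nonzero and have the sign of $\vartheta-\vartheta'$. So the non-leaf edges of these trees cross $\ell$ at a definite distance from $s$, and the energy bounds the total weight of the leaves. This remains true after a much smaller displacement of the $k$ incoming lines. Only finitely many types of tree occur, so by §2.3 we may make those lines generic without changing $M$.

Now edges cross $\ell$ one at a time. Suppose an edge $\beta$ crosses, and put $m=|\langle\beta,e\rangle|$. Leaves can attach in only one way, so
$$N(\beta,w_1e,\dots,w_le)=\prod_j m|w_j| .$$
Sum over the attached leaves, and record the outgoing class $\beta+je$ by $z^j$. Using $\sum_{w\ge1}wr_wz^w=\log(1+z)$ and (G1), the crossing contributes
$$(1+z)^{\sigma m}\ \text{ on }\ell_+,\qquad z^m(1+z^{-1})^{\sigma m}\ \text{ on }\ell_- , \tag{7}$$
expanded in $z$ and in $z^{-1}$ respectively.

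### 6.2. The sign

Since $\sigma$ is universal, one example determines it. For small $\varepsilon>0$, take
$$\mathsf y^2=\mathsf x^3-3\varepsilon^2\mathsf x+2(u+u^{12}),\qquad \Omega=du\wedge d\mathsf x/\mathsf y .$$
This K3 surface has 24 nodal fibres. Two of them lie over real points near $u=0$, and between these points the cubic has three real roots. So their thimbles $e,f$ satisfy $|\langle e,f\rangle|=1$. We can name them so that, on the open interval between the two points, $Z_f>0$ and $Z_e$ is nonzero and imaginary. Let $s$ be the point belonging to $e$, and take $\vartheta=0$.

The surface remains smooth at $\varepsilon=0$, so the metrics may be chosen to converge. Monotonicity then gives an $E$, independent of $\varepsilon$, such that discs of area less than $E$ on fibres near $u=0$ have class in $\mathbb Ze+\mathbb Zf$. Choose $\varepsilon$ so small that $Z_f(s)<E$.

Every class in this lattice has $y(s)=0$, so (R) holds. On the interval only multiples of $f$ are states in this lattice, so $n^{in}(f)=\sigma\ne0$ by Fact B and (3). Put
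$$F=\sum_j n^{in}(f+je)z^j\ne0,\qquad G=\sum_j n^{out}(f+je)z^j .$$
By §6.1, $F$ is a Laurent polynomial. Every incoming class has positive $f$-coefficient, so only $k=1$ contributes to (6) for $\gamma=f+je$. Taking $\vartheta'$ on either side of $0$, (7) gives
$$G=F\,(1+z)^\sigma,\qquad G=F\,z\,(1+z^{-1})^\sigma .$$
If $\sigma=-1$, then $F=(1+z)G=z(1+z^{-1})G=z^2F$, which is impossible. Hence $\sigma=1$.

### 6.3. End of the proof

Return to an arbitrary $X$. As $\sigma=1$, the two expressions in (7) are equal. So $M(\alpha;\gamma)$ is the count in an ordinary plane, with extra incoming ends $we$ ($w\geq1$) of weight $r_w$ along the whole line $\ell$. For $\vartheta'$ close to $\vartheta$, all vertices of these finitely many planar trees lie inside $C$. By §2.3,
$$M(\alpha;\gamma)=N_s(\alpha;\gamma).$$
Thus (R) implies that $n$ satisfies (5).

Suppose some phase has bad states, and put $E=\lambda+\hbar$. By Lemma 6, there are $s$ and $\gamma$ with $0<x_\gamma(s)<E$ and $n^{out}(\gamma)\ne t^{out}(\gamma)$. The same lemma gives $n=t$ at all incoming states and all non-radial states near $s$ of energy less than $E$. With Lemma 5, this gives (R). So $n^{out}(\gamma)$ and $t^{out}(\gamma)$ are both computed by (5) from the same inputs, a contradiction.

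This proves (2). Hence $\tilde\Omega^{trop}(\gamma;u)$ is always the limit of $\tilde\Omega(\gamma;\cdot)$ along the segment arriving at $u$. For $u\notin W_\gamma$ that limit is $\tilde\Omega(\gamma;u)$, which proves the theorem. ∎
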